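\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[small,bf,up]{caption}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{Optimal Plasmon Cavities for Solid-State Quantum Emitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best performance of a plasmon cavity at a given emitter--metal distance $d$ has generally been known only through upper bounds, which optimized designs miss by factors of several. We find the largest Purcell enhancement exactly, to leading order as $d\to0$, for the full Maxwell equations, every absorbing material, and all shapes within a fixed bounded region. For a good metal the optimum is reached by an azimuthal grating of fine fins, and it depends only on the phase of the susceptibility. We also bound the mode volume at finite $d$. For a quantum dot at the center of a GaAs sphere of radius 20nm, the fin cavity gives a coupling $g=2\pi\times741$GHz, within 2.1\% of the limit for any confined mode, and a Purcell factor near 1400 with room-temperature losses.
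\end{abstract}

Metal nanostructures can greatly increase the spontaneous emission rate of a solid-state emitter and its coupling to a single mode, both of which matter for cavity quantum electrodynamics (QED). Gong and Vu\v{c}kovi\'{c} proposed a surface plasmon (SP) cavity bounded by metallic Bragg gratings \cite{Gong}. Their two-dimensional simulations gave $Q\approx1000$ with the damping of silver reduced 2000-fold. Assuming a width of 50nm in the third dimension, they estimated a coupling $g=2\pi\times170$GHz and a field decay rate $\kappa=2\pi\times160$GHz for a quantum dot (QD) 20nm from the metal. Metal-clad QD cavities have since been built \cite{Kelaita}, and single molecules in nanometer gaps have reached strong coupling \cite{Chikkaraddy}. Because the coupling grows as the emitter approaches the metal, designs should be compared at a fixed distance $d$.

Several authors have bounded what is possible at fixed $d$. Miller \emph{et al.} limited the Purcell factor by a multiple of $|\chi|^2/(d^3\,\im\chi)$, where $\chi$ is the susceptibility \cite{Miller}. Electrostatic sum rules limit its frequency integral \cite{Sanders,Shim}. Yao \emph{et al.} asked whether the first bound is tight, and came within a factor of about 4 by shape optimization at $d=50$nm \cite{Yao}. Conservation of reactive as well as real power gives stronger bounds, which saturate at large $|\chi|$ and which two-dimensional inverse designs generally approach within an order of magnitude \cite{Molesky,Chao}. Mode volumes of dielectric cavities have been bounded numerically \cite{Zhao}. To our knowledge, the true near-field optimum has been identified only for a metal at its SP frequency \cite{Miller}.

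In this letter, we determine that optimum for all absorbing materials and give the cavities that reach it. Our upper bound uses the two global conservation laws of Refs.~\cite{Molesky,Chao}. Its form, and the use of laminates to attain it, follow the Bergman--Milton theory of composites \cite{Bergman,Milton}, which has also been applied to nanoparticle extinction \cite{MillerExt}. The new elements are the closed-form limit for an emitter, the structures that attain it, a proof that retardation cannot improve it for any shape, and a nearly attained bound on $g$ at finite $d$. All numbers below are evaluations of closed formulas.

The emitter is a point dipole along a real unit vector $\mathbf{u}$, in a lossless host of permittivity $\epsilon_d=n^2\ge1$. The host is either a half-space with the emitter at depth $d$, or a sphere of radius $d$ centered on the emitter. The background permittivity $\epsilon_b$ is $\epsilon_d$ in the host and 1 outside. A structure is any measurable set $M$ outside the host, filled with a local, nonmagnetic material of permittivity $1+\chi$, where $\im\chi>0$. We require only that $M$ lie in a ball $D$ of fixed, arbitrary radius, centered on the sphere or on the surface point above the emitter. We write $k=\omega/c=2\pi/\lambda$ and define
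\begin{equation}
\begin{array}{lll}
\textrm{sphere:} & t=2/(\epsilon_d+2), & V_*=\frac{4\pi}{3}(1+2/\epsilon_d)\,d^3,\\[3pt]
\textrm{plane, normal dipole:} & t=1/(\epsilon_d+1), & V_*=8\pi(1+1/\epsilon_d)\,d^3,\\[3pt]
\textrm{plane, parallel dipole:} & t=1/(\epsilon_d+1), & V_*=16\pi(1+1/\epsilon_d)\,d^3.
\end{array}
\label{geom}
\end{equation}
The proposed cavity consists of $N$ wedge-shaped fins that fill a fraction $f$ of the azimuth about the dipole axis, everywhere outside the host up to a radius $L$. For a normal dipole, this is a star of metal spokes on an unetched substrate.

Our main result concerns the Purcell factor $F$, the total decay rate relative to that in the bulk host. At fixed frequency and as $d\to0$,
\begin{equation}
\sup_M F=\frac{3}{4\pi^2}\frac{\lambda^3}{n^3}\frac{Q_*}{V_*}\,[1+o(1)],
\label{main}
\end{equation}
where, with $\alpha=\arg\chi$ and $\beta=\arg[\chi/(1+\chi)]$,
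\begin{equation}
Q_*=\begin{cases}
\frac12\tan\frac{\alpha}{2}, & t|\chi|\ge1,\\[4pt]
\frac{t}{2(1-t)}\cot\frac{\beta}{2}, & (1-t)|\chi|\ge|1+\chi|,\\[4pt]
\im\frac{t\chi}{1+t\chi}, & \textrm{otherwise.}
\end{cases}
\label{Qstar}
\end{equation}
The first case is that of good metals. It is reached by the fins with duty cycle $f=1/(t|\chi|)$, as $N$ and $L/d$ become large. The second is reached by nested shells that follow the equipotentials of the dipole, and the third by solid material. We prove the bound in electrostatics, then show that it is attained, and finally restore retardation.

We measure polarization in units of $\epsilon_0$ and use the $L^2$ inner product over the exterior of the host. A polarization $\bP$ produces the static field $-\Gamma\bP=-\nabla\phi$, where $\nabla\cdot(\epsilon_b\nabla\phi)=\nabla\cdot\bP$. Since $\langle\bP',\Gamma\bP\rangle=\int_{\mathbb{R}^3}\epsilon_b\nabla\phi'^*\cdot\nabla\phi$, the operator $\Gamma$ is self-adjoint and $\langle\bP,\Gamma\bP\rangle\ge\|\Gamma\bP\|^2$. Hence $0\le\Gamma\le1$.

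Let $\be$ be the static exterior field of a unit dipole with no structure present. It is the vacuum dipole field multiplied by $3/(\epsilon_d+2)$ for the sphere and by $2/(\epsilon_d+1)$ for the plane. Filling the whole exterior with the material therefore changes it to $\be/(1+t\chi)$. This fact and direct integration give, respectively,
\begin{equation}
\Gamma\be=t\be,\qquad \|\be\|^2=\frac{t}{\epsilon_dV_*}.
\label{eig}
\end{equation}
The polarization of a structure vanishes off $M$ and satisfies
\begin{equation}
(\chi^{-1}+\Gamma)\bP=\be\quad\textrm{on }M.
\label{static}
\end{equation}
Taking the inner product with $\bP$ and then the imaginary part shows that the inverse of this operator on $L^2(M)$ has norm at most $B=|\chi|^2/\im\chi$. By reciprocity, the field that $\bP$ returns to the emitter is $\langle\be,\bP\rangle\equiv z\|\be\|^2$. The imaginary part of the self-field in bulk is $nk^3/6\pi$, so the static Purcell factor is
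\begin{equation}
F_0=\frac{6\pi}{nk^3}\|\be\|^2\,\im z=\frac{3}{4\pi^2}\frac{\lambda^3}{n^3}\frac{t\,\im z}{V_*}.
\label{F0}
\end{equation}

Now write $\bP=z\be+\bw$, with $\bw$ orthogonal to $\be$. The inner product of Eq.~(\ref{static}) with $\bP$ reads
\[
\chi^{-1}\left(|z|^2\|\be\|^2+\|\bw\|^2\right)+t|z|^2\|\be\|^2+\langle\bw,\Gamma\bw\rangle=z^*\|\be\|^2 .
\]
Its imaginary part shows that $z\ne0$ whenever $M$ has positive volume. Dividing by $|z|^2\|\be\|^2$ gives
\begin{equation}
\frac1z=t+\frac1\chi+\rho\left(\tau+\frac1\chi\right),\qquad \rho\ge0,\quad 0\le\tau\le1,
\label{wedge}
\end{equation}
where $\rho=\|\bw\|^2/(|z|^2\|\be\|^2)$ and $\tau\|\bw\|^2=\langle\bw,\Gamma\bw\rangle$. Whatever the shape, $1/z$ thus lies in a wedge in the lower half-plane. As a function of $1/z$, $\im z$ is harmonic there and vanishes at infinity, so its maximum lies on one of the edges $\tau=0,1$. With $f=1/(1+\rho)$, these are
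\begin{equation}
tz=\frac{\zeta_0}{1+\zeta_0},\quad \zeta_0=tf\chi;\qquad
(1-t)z=\frac{\zeta_1}{1-\zeta_1},\quad \zeta_1=\frac{(1-t)f\chi}{1+\chi}.
\label{edges}
\end{equation}
The imaginary parts of the two fractions are
\[
\frac{\sin\alpha}{|\zeta_0|+|\zeta_0|^{-1}+2\cos\alpha},\qquad
\frac{\sin\beta}{|\zeta_1|+|\zeta_1|^{-1}-2\cos\beta}.
\]
Each increases with $f$ until $|\zeta|=1$, where they equal $\frac12\tan\frac\alpha2$ and $\frac12\cot\frac\beta2$. These peaks occur at $f\le1$ under the first and second conditions of Eq.~(\ref{Qstar}), respectively. The conditions cannot both hold, since their sum would give $|\chi|\ge1+|1+\chi|$, which is false for nonreal $\chi$. An edge whose condition fails has its maximum at the common vertex $f=1$. This proves $t\,\im z\le Q_*$.

Combining several absorbing materials does not help. If $\alpha$ is the largest phase among their susceptibilities, $\int|\bP|^2/\chi$ has its phase in $[-\alpha,0]$. The same calculation then gives $1/z=t+1/\chi'$ with $0\le\arg\chi'\le\alpha$, so that again $t\,\im z\le\frac12\tan\frac\alpha2$. This covers silver together with air and with GaAs of arbitrarily small absorption.

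We next show that every point on the two edges can be approached. Let $M_N$ be the part of the exterior where the fractional part of $NS(\mathbf{r})$ is less than $f$. For fins, $2\pi S$ is the azimuth about the dipole axis, so $\be\cdot\nabla S=0$. For shells, $S$ is the potential, $\be=-\nabla S$. Let $U$ be a bounded periodic function whose derivative is $1/f-1$ on $(0,f)$ and $-1$ on $(f,1)$, and put
\[
\bv_N=U'(NS)\,\be=(1_{M_N}/f-1)\,\be .
\]
Take a smooth cutoff $\Theta$ with compact support in the exterior, away from the axis. With $\mathbf{A}=\be\times\nabla S/|\nabla S|^2$, the product rule gives, in $L^2$,
\begin{equation}
\Theta\bv_N=\begin{cases}
N^{-1}\,\nabla\times[U(NS)\,\Theta\mathbf{A}]+O(1/N), & \textrm{fins},\\
-N^{-1}\,\nabla[U(NS)\,\Theta]+O(1/N), & \textrm{shells}.
\end{cases}
\label{lam}
\end{equation}
The operator $\Gamma$ annihilates the curl and leaves the gradient unchanged, and $\|(1-\Theta)\be\|$ can be made as small as we wish. Therefore $\bv_N\to0$ weakly and $\|\Gamma\bv_N-\tau\bv_N\|\to0$, with $\tau=0$ for fins and $\tau=1$ for shells.

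Take $z$ from Eq.~(\ref{wedge}) with $\rho=1/f-1$. The trial polarization $z(\be+\bv_N)$ vanishes off $M_N$, and $\bv_N=\rho\be$ on $M_N$. It therefore satisfies Eq.~(\ref{static}) up to a residual that tends to zero. Cutting the structure off at radius $L$ adds a residual of order $(d/L)^{3/2}\|\be\|$. The true polarization differs from the trial one by at most $B$ times the residual, so the true response tends to $z$. Hence $\sup t\,\im z=Q_*$. Electrostatics is scale invariant, so a shape that achieves a given accuracy can be scaled with $d$, and it fits inside $D$ once $d$ is small.

Retardation needs care, because $M$ may be many wavelengths across, may change with $d$, and may contain antennas or Bragg mirrors. We show that nevertheless
\begin{equation}
F=F_0+o(d^{-3})\quad\textrm{uniformly in }M,
\label{uniform}
\end{equation}
which completes the proof of Eq.~(\ref{main}). It suffices to consider an arbitrary sequence of structures with $d\to0$. We extend $\Gamma$ to polarizations anywhere in $D$, and write the outgoing Maxwell field of $\bP$ in the background as $(-\Gamma+K)\bP$.

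First, $K$ turns weak convergence in $L^2(D)$ into norm convergence. For the plane and for vacuum, $K$ does not depend on $d$. The outgoing field and its curl are locally bounded in $L^2$ by a multiple of $\|\bP\|$ \cite{Cutzach}. The same then holds for $K\bP$, and $\nabla\cdot(\epsilon_bK\bP)=0$. Fields that are locally bounded in $L^2$ together with their curl and this divergence form a precompact set in $L^2(D)$ \cite{Weber}, so $K$ is compact. For a spherical host $\Omega$ with $\epsilon_d>1$, the background operator is
\[
G+G1_\Omega\left[(\epsilon_d-1)^{-1}-1_\Omega G1_\Omega\right]^{-1}1_\Omega G,\qquad G=-\Gamma_{\rm vac}+K_{\rm vac},
\]
and its static part is obtained by dropping $K_{\rm vac}$. The static inverse has norm at most $\epsilon_d-1$, and compactness gives $\|1_\Omega K_{\rm vac}\|\to0$ and $\|K_{\rm vac}1_\Omega\|\to0$. Thus $\|K-K_{\rm vac}\|\to0$, and the claim holds here as well.

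Second, the Maxwell field $\be'$ of the emitter in the background equals $\be+o(\|\be\|)$ on the exterior part of $D$. To see this, replace the dipole by a uniformly polarized ball of radius $d/2$. By the mean value property, this leaves the static exterior field unchanged and multiplies the Maxwell one by $1+O(k^2d^2)$. Divided by $\|\be\|\propto d^{-3/2}$, this source has bounded norm and shrinking support. It tends weakly to zero, so its image under $K$ tends to zero.

Third, the static solution $\bP_0$ concentrates at the emitter, by an argument due to Meyers \cite{Meyers}. Let $\epsilon$ be the full permittivity and $\Pi$ the orthogonal projection onto gradients in $L^2(\mathbb{R}^3)$. The finitely many values of $\epsilon$ lie in an open half-plane bounded by a line through the origin. Hence there is a complex constant $\sigma$ with $\sup|1-\epsilon/\sigma|<1$. The scattered field $\bE_1=-\Gamma\bP_0$ obeys $\nabla\cdot(\epsilon\bE_1+\chi1_M\be)=0$, that is,
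\[
\bE_1=\Pi\left[(1-\epsilon/\sigma)\bE_1-\chi1_M\be/\sigma\right].
\]
By the Calder\'on--Zygmund and Riesz--Thorin theorems, the norm of $\Pi$ on $L^p$ tends to 1 as $p\to2$. The Neumann series thus converges both in $L^2$ and in $L^p$ for some $p\in(1,2)$ independent of $M$ and $d$, and
\[
\|\bP_0\|_p\le C\|\be\|_p=C'd^{\,3/p-3/2}\|\be\| .
\]
Since also $\|\bP_0\|\le B\|\be\|$, the ratio $\bP_0/\|\be\|$ tends weakly to zero. Hence $\|K\bP_0\|=o(\|\be\|)$.

Finally, the Maxwell polarization obeys $(\chi^{-1}+\Gamma-K)\bP=\be'$ on $M$. Radiated power is nonnegative, so $\im\langle\bP,K\bP\rangle\ge0$, and the inverse of this operator again has norm at most $B$. Subtracting Eq.~(\ref{static}) gives
\[
\|\bP-\bP_0\|\le B\,\|\be'-\be+K\bP_0\|_{L^2(M)}=o(\|\be\|).
\]
The returned field is then $\int\be'\cdot\bP=\langle\be,\bP_0\rangle+o(d^{-3})$, while the bare background contributes only $O(1)$ to $F$. This proves Eq.~(\ref{uniform}). The proof also applies to a fixed finite set of absorbing materials, with $B$ replaced by its largest value.

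These results settle the question of Ref.~\cite{Yao} in the near-field limit. The bound of Ref.~\cite{Miller} is $\im z\le B$. By Eq.~(\ref{wedge}), it is tight only at the SP condition $\mathrm{Re}\,\chi^{-1}=-t$, and for $t|\chi|\ge1$ it is too large by exactly $t|\chi|/\sin^2(\alpha/2)$. The radiative part of that bound is missed by an unbounded factor. The radiated power is proportional to $\im\langle\bP_{\rm tot},K\bP_{\rm tot}\rangle$, where $\bP_{\rm tot}$ includes the source ball, and $\bP_{\rm tot}/\|\be\|$ tends weakly to zero. The radiative enhancement is therefore $o(d^{-3})$ for every sequence of structures in $D$.

For comparison with Ref.~\cite{Gong}, we adopt its parameters. These are $\epsilon_d=12.25$, $\hbar\omega=1.2$eV, $d=20$nm, a dipole moment $\mu=10^{-28}$Cm, and Drude silver with $\chi=-\omega_p^2/(\omega^2+i\eta\omega)$ and $\hbar\omega_p=8.8$eV. The damping is $\hbar\eta=50\textrm{meV}/\xi$, where the loss factor $\xi$ is 1 at room temperature. Then $t|\chi|=4.1$ for the plane and 7.5 for the sphere, and
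\[
Q_*=\frac{\omega+\sqrt{\omega^2+\eta^2}}{2\eta}\approx\frac{\omega}{\eta},
\]
the known quasistatic quality factor \cite{WangShen}. For the fins, Eq.~(\ref{edges}) becomes $z=f\omega_p^2/(tf\omega_p^2-\omega^2-i\eta\omega)$. The fins thus act as a diluted metal \cite{Pendry} that places the entire electrostatic sum rule in one line, at any chosen frequency below $\sqrt{t}\,\omega_p$. For a normal dipole under a planar surface, the optimal duty cycle is 0.25, and the leading-order Purcell factor is 216 at room temperature.

At $d=20$nm, however, $x=nkd=0.4257$ is not negligible, so we now treat the spherical host without assuming that $d$ is small. Consider any structure of any size with $\epsilon=\epsilon_\infty(\mathbf{r})-\omega_p(\mathbf{r})^2/\omega^2$ and $\epsilon_\infty\ge1$ outside the sphere. This class includes lossless dielectrics and hybrid cavities, and damping will be added as a perturbation. Let $\bE$ be a confined (square-integrable) mode with $\mathbf{u}\cdot\bE(0)=1$. The mode equation $\nabla\times\nabla\times\bE=k^2\epsilon\bE$ gives
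\begin{equation}
\int|\nabla\times\bE|^2=k^2\int\epsilon|\bE|^2\le k^2\int\epsilon_\infty|\bE|^2 .
\label{energy}
\end{equation}
By the equality, the sum of the electric, magnetic and electron kinetic energies is $\frac12\epsilon_0\int\epsilon_\infty|\bE|^2$. The mode volume and coupling are therefore
\begin{equation}
V=\frac{1}{\epsilon_d}\int\epsilon_\infty|\bE|^2,\qquad g=\mu\sqrt{\frac{\omega}{2\hbar\epsilon_0\epsilon_dV}} .
\label{Vg}
\end{equation}
For every $y>0$, Eq.~(\ref{energy}) implies
\begin{equation}
\left(1+\frac{k^2d^2}{y^2}\right)\epsilon_dV\ge\epsilon_d\int_{r<d}|\bE|^2+\int_{r>d}\left(|\bE|^2+\frac{d^2}{y^2}|\nabla\times\bE|^2\right).
\label{split}
\end{equation}

Different vector spherical multipoles are orthogonal in each term on the right, so we may keep only the electric dipole wave along $\mathbf{u}$. Inside the sphere it is fixed by the normalization to be $E_r=(j_0+j_2)\cos\theta$ and $E_\theta=-(j_0-j_2/2)\sin\theta$, where the spherical Bessel functions have argument $nkr$. Define
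\[
V_{\rm in}=4\pi\int_0^d\left(j_0^2+\tfrac12j_2^2\right)r^2dr,\qquad b=j_0(x)-\tfrac12j_2(x).
\]
The tangential field is continuous at $r=d$. Subject to this condition, the exterior integral in Eq.~(\ref{split}) is minimized by the decaying solution of $\nabla\times\nabla\times\bE=-(y/d)^2\bE$. With $s=yr/d$, this is
\begin{equation}
(E_r,E_\theta)=-\frac{b\,d^3e^{y-s}}{r^3(1+y+y^2)}\Big(2(1+s)\cos\theta,\ (1+s+s^2)\sin\theta\Big).
\label{outer}
\end{equation}
In units of $\frac{8\pi}{3}b^2d^3/(1+y+y^2)^2$, the two exterior terms integrate to $1+2y+y^2+y^3/2$ and $y^2+y^3/2$. Their sum is $(1+y)(1+y+y^2)$, so every confined mode satisfies
\begin{equation}
V\ge\left(1+\frac{k^2d^2}{y^2}\right)^{-1}\left[V_{\rm in}+\frac{8\pi b^2d^3}{3\epsilon_d}\,\frac{1+y}{1+y+y^2}\right]\quad\textrm{for all }y>0.
\label{Vbound}
\end{equation}
With $y=\sqrt{kd}$, the right side is asymptotic to $V_*$ as $d\to0$. At 20nm we have $b=0.9641$ and $V_{\rm in}=0.9644V_s$, where $V_s=4\pi d^3/3$. Choosing $y=0.8$ gives $V\ge1.052V_s$, so no confined mode has $g$ above $2\pi\times757$GHz.

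The fin cavity comes close to this limit. Suppose the region $d<r<L$ is filled uniformly with $\epsilon_f=1+f\chi$. The Maxwell field $\bE_f$ of the emitter then has no azimuthal component, so Eq.~(\ref{lam}) applies with $\be$ replaced by $\bE_f$. Both $\Gamma\bv_N$ and $K\bv_N$ tend to zero, the latter by compactness. The residual argument above, with trial polarization $\chi1_{M_N}\bE_f$, shows that for any $\eta>0$ the response of the fins converges to that of the uniform filling. We take $N\to\infty$ and then $L\to\infty$. The exterior field has the form of Eq.~(\ref{outer}) with $y=kd\sqrt{-\epsilon_f}$ and $\mathrm{Re}\,y>0$. It decays exponentially, so the cavity is closed in all three dimensions and does not radiate.

Inside the sphere, $H_\varphi\propto(h_1^{(1)}+aj_1)\sin\theta$ and $F=1+\mathrm{Re}\,a$. Continuity of $H_\varphi$ and $E_\theta$ requires the logarithmic derivative of $x(h_1^{(1)}+aj_1)$ at the wall to equal $x[y^{-2}+(1+y)^{-1}]$. Solving for $a$ and using the Wronskian of the Bessel functions gives
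\begin{equation}
F=\frac{1}{x^3j_1(x)^2}\,\im\left[\frac{(xj_1)'}{x^2j_1}-\frac{1}{y^2}-\frac{1}{1+y}\right]^{-1}.
\label{Fexact}
\end{equation}
Without damping, the bracket vanishes at $y=0.3150$. This corresponds to $\epsilon_f=-6.710$ and a duty cycle $f=0.1434$. The first exterior integral above then gives
\begin{equation}
V=(0.9644+0.1324)V_s=1.43\times10^{-3}(\lambda/n)^3,\qquad g=2\pi\times741\textrm{GHz},
\end{equation}
which is within 2.1\% of the limit on $g$. Ref.~\cite{Gong} normalizes modes by $\int[d(\omega\epsilon)/d\omega]|\bE|^2$ instead of the total energy. In that convention our coupling would read $2\pi\times533$GHz, still three times the value reported there.

Metal loss determines whether this coupling is strong. To first order in $\eta$, damping multiplies $\omega_p^2$ by $1-i\eta/\omega$ in the mode equation. This gives $\kappa=\nu\eta/2$, where $\nu=f|\chi|\int_{r>d}|\bE|^2/(\epsilon_dV)=0.931$. The resulting figures are listed in Table~\ref{tab}. At $\xi=1$, the Purcell formula and the exact Eq.~(\ref{Fexact}) both give $F\approx1370$. The condition $g>\kappa$ holds for $\xi\ge8$, and at the loss factor used in Ref.~\cite{Gong} the ratio $g/\kappa$ is about 260. We use $\xi$ only for comparison, since the optical damping of real silver need not fall as far as its dc resistivity.

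\begin{table}[hbtp]
\centering
\begin{tabular}{lccccc}
\hline
 & $\xi$ & $Q$ & $g/2\pi$ (GHz) & $\kappa/2\pi$ (GHz) & $F$\\
\hline
Bragg cavity \cite{Gong} & 2000 & $10^3$ & 170 & 160 & \\
Fin cavity & 2000 & $5.2\times10^4$ & 741 & 2.8 & $2.7\times10^6$\\
Fin cavity & 25 & 645 & 741 & 225 & $3.4\times10^4$\\
Fin cavity & 1 & 26 & 741 & 5600 & $1.4\times10^3$\\
\hline
\end{tabular}
\caption{Cavity parameters for a QD 20nm from the metal. The Bragg cavity lies on a GaAs substrate, while the fin cavity surrounds a GaAs sphere. $F$ is the linear-response enhancement, which gives the decay rate only when $g\ll\kappa$.}
\label{tab}
\end{table}

Several limits of these results should be noted. Equation~(\ref{main}) is asymptotic, and we give no rate for its remainder. It is not an upper bound at finite $d$: for the 20nm sphere it gives 1200, against the exact 1370 above. Equation~(\ref{Vbound}) has no such restriction, but it concerns confined modes. The fins are optimal as $N\to\infty$ within a local material model, and we have not determined how few suffice or how much surface damping they add. For the sphere, the classical nanoshell \cite{Averitt} is a simpler, radiating alternative. The static coated-sphere solution resonates at a silver thickness of 2.8nm with $V=1.035V_*$, so Eq.~(\ref{main}) also shows that this design has little room for improvement.

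In conclusion, we have found the exact near-field limit of the Purcell enhancement for planar and spherical hosts and every absorbing material, together with the structures that reach it. For good metals the optimum is a grating that is periodic in azimuth, and it is set by $\frac12\tan(\frac12\arg\chi)$ rather than by $|\chi|^2/\im\chi$. Around a 20nm GaAs sphere, this grating confines a mode in three dimensions and gives a coupling within 2.1\% of the largest possible. Future work should address finite fin numbers and the best achievable radiative enhancement, which we have shown grows more slowly than $d^{-3}$.

\end{document}
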